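# Almost every motion of the axially symmetric Chaplygin sphere in dimensions 4 and 5 is quasi-periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $n$-dimensional Chaplygin sphere with an axisymmetric mass distribution, without reducing by the symmetry of the body. For $n=4$ and $n=5$ we prove that Lebesgue almost every solution is quasi-periodic in the physical time, with at most $n-1$ frequencies. The momentum is unrestricted and there is no small parameter. For arbitrary $n$ we prove that quasi-periodic solutions fill a set of positive measure near every state of vertical or horizontal momentum, and a set of asymptotically full measure as the inertia tensor becomes spherical.

**Mathematics subject classification:** 37J60, 70E18, 37C55, 70K43.

## 1 Introduction

Chaplygin [3] integrated the equations of a balanced ball rolling on a plane. Fedorov and Kozlov [8] extended the model to $\mathbb R^n$ and conjectured that it remains integrable. For $n\ge4$ and an axisymmetric, non-spherical mass distribution, the results known to us are the following:

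1. for *horizontal* momentum the system is integrable (Jovanović [15]);
2. for *vertical* momentum every solution is quasi-periodic (García-Naranjo [11]);
3. for $n=4$ the quotient by the $\mathrm{SO}(3)$ symmetry of the body is integrable by the Euler–Jacobi theorem [11].

The first two results concern submanifolds of positive codimension. The third gives quasi-periodicity only after reduction and a change of time, and the nature of the unreduced motion is left open in [11]. Reconstruction from a quasi-periodic orbit under a non-abelian group is a small divisor problem (see [7]). The result can even be an ergodic flow on $\mathbb T^2\times \mathrm{SO}(3)$ [6].

Our main result, Theorem 6.4, solves this reconstruction problem up to a set of measure zero: **for $n=4,5$ and all the parameter values considered in [11], almost every solution of the unreduced equations is quasi-periodic in the physical time.** Theorem 5.1 gives the positive measure statements, which hold for every $n$.

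Section 2 fixes the notation. In Section 3 we linearise the reduced flow for all $n$ and write the reconstruction equation as an explicit quasi-periodic linear system. Section 4 contains a local reducibility theorem in which the frequency is the parameter. It is applied to general $n$ in Section 5. In Section 6 we remove the smallness assumption for $n=4,5$, by combining a length estimate specific to the sphere with Avila's global theory [1] and renormalisation.

## 2 Preliminaries

### 2.1 The equations of motion

Write $u\wedge w=uw^t-wu^t$. With the normalisation of [11], the equations on $P=\mathfrak{so}(n)\times \mathrm S^{n-1}$ are
$$\dot M=[M,\Omega],\qquad \dot\gamma=-\Omega\gamma,\qquad M=2\Omega+a(\Omega E_n)\wedge E_n+b(\Omega\gamma)\wedge\gamma. \tag{2.1}$$
Here $E_n$ is the symmetry axis, $-1\le a\le1$ and $b>0$. We use the constants
$$\kappa=\frac{ab}{(2+a)(2+b)},\qquad c=\sqrt{1-\kappa},\qquad \mu=\frac{2+a+b}{2+b}=\frac{2+a}{2}\,c^2 .$$
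They satisfy
$$-1<\kappa<\tfrac13,\qquad \mu|\kappa|/c^2<\tfrac12 , \tag{2.2}$$
and $\mu-1$ has the sign of $\kappa$.

Define the attitude $g(t)\in \mathrm{SO}(n)$ by $\dot g=g\Omega$, $g(0)=\mathrm{Id}$. Then $m=gMg^{-1}$ and $e=g\gamma$ are constant. With $v=gE_n$, system (2.1) is equivalent to the following autonomous equation on $\mathrm{SO}(n)$:
$$\dot g=\omega g,\qquad m=2\omega+a(\omega v)\wedge v+b(\omega e)\wedge e. \tag{2.3}$$

### 2.2 Quasi-periodicity and reducibility

Let $\mathbb T^l=\mathbb R^l/2\pi\mathbb Z^l$. A function of $t$ is ***quasi-periodic*** if it equals $\mathcal G(t\varpi)$ for some $\varpi\in\mathbb R^l$ and some $C^\infty$ function $\mathcal G$ on $\mathbb T^l$. We call a solution of (2.1) quasi-periodic if $g(t)$ is. The same then holds for $M$, $\gamma$ and $\Omega$.

For $\eta>0$, let $\mathrm{DC}(\eta)$ be the set of $\nu\in\mathbb R^d$ with $|\langle k,\nu\rangle|\ge\eta|k|^{-d}$ for all $k\in\mathbb Z^d\setminus\{0\}$. The union of these sets has full measure, and its elements are called Diophantine.

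Let $F\in C^\infty(\mathbb T^d,\mathfrak u(N))$, and let $\partial_\nu$ be the derivative along $\nu$. A change of variable by $B\in C^\infty(\mathbb T^d,\mathrm U(N))$ turns the system $W'=F(\nu\tau)W$ into the one with coefficient
$$B*F=(\partial_\nu B)B^{-1}+BFB^{-1}.$$
We say that $F$ is ***reducible*** if $B*F$ is a constant $C$ for some $B$. In that case the fundamental matrix $W(\tau)=B(\nu\tau)^{-1}e^{C\tau}B(0)$ is quasi-periodic.

## 3 The axisymmetric Chaplygin sphere as a skew product

### 3.1 The motion of the axis and the rotation about it

Put $x=\langle v,e\rangle$ and $\rho=\sqrt{1-\kappa x^2}$. In the spirit of Chaplygin's reducing multiplier, introduce a new time by $dt=\rho^2d\tau$. A prime denotes $d/d\tau$. Define
$$p=\frac{v+(c-1)xe}{\rho}\in \mathrm S^{n-1},\qquad A=\frac{m-(me)\wedge e}{2+a}+\frac{c\,(me)\wedge e}{2+a+b}\in\mathfrak{so}(n).$$
The map $(m,e,v)\mapsto(A,e,p)$ is an analytic, $\mathrm O(n)$-equivariant diffeomorphism. Since $\langle v,p\rangle>0$, the rotation
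$$R=\mathrm{Id}+v\wedge p+\frac{(v\wedge p)^2}{1+\langle v,p\rangle},$$
which takes $p$ to $v$, depends analytically on $(e,p)$.

For $p\neq\pm e$ write $e=\cos\varphi\;p-\sin\varphi\;q$, where $0<\varphi<\pi$ and $q\perp p$ is a unit vector. Set
$$r=\frac\rho c=(1-\kappa\sin^2\varphi)^{-1/2},\quad \sigma=\frac{\mu r(r+1)}2,\quad \delta=\frac{\mu r(r-1)}2,\quad \chi=(r-1)\cot\varphi .$$
Finally, let $S=\mathrm{Id}-2qq^t$ and $X=(\mathrm{Id}-pp^t)A(\mathrm{Id}-pp^t)$.

**Proposition 3.1.** *Along the solutions of (2.3),*
$$p'=Ap,\qquad (R^{-1}g)'=(A+F)R^{-1}g.$$
*The function $F=F(A,e,p)$ is analytic, $\mathrm O(n)$-equivariant and linear in $A$. It satisfies $Fp=0$, and for $p\ne\pm e$,*
$$F=(\sigma-1)X+\delta\,SXS-\chi\,(Ap)\wedge q. \tag{3.1}$$

*Proof.* The matrix $\Gamma=\rho^2R^{-1}\omega R-R^{-1}R'$ satisfies $(R^{-1}g)'=\Gamma R^{-1}g$. As a function of $(A,e,p)$ it is analytic, equivariant and linear in $A$. We set $F=\Gamma-A$. By continuity it suffices to treat $p\ne\pm e$.

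For a unit vector $f\perp e$ and an angle $\vartheta$ we have
$$v=\sin\vartheta\,f+\cos\vartheta\,e,\qquad p=\sin\varphi\,f+\cos\varphi\,e,\qquad q=\cos\varphi\,f-\sin\varphi\,e,$$
where $\sin\vartheta=\rho\sin\varphi$ and $x=\cos\vartheta=r\cos\varphi$. Moreover,
$$Rq=\cos\vartheta\,f-\sin\vartheta\,e=(xv-e)/\sin\vartheta.$$
Let $\Pi$ be the orthogonal projection onto $\{e,f\}^\perp$. Equation (2.3) gives
$$\Pi m\Pi=2\Pi\omega\Pi,\qquad \langle e,mv\rangle=(2+a+b)\langle e,\omega v\rangle, \tag{3.2}$$
$$\Pi mv=(2+a)\Pi\omega v+bx\,\Pi\omega e,\qquad \Pi me=ax\,\Pi\omega v+(2+b)\Pi\omega e .$$
The last two equations have determinant $(2+a)(2+b)\rho^2$, as in the inversion formula of [11]. Their solution is
$$\rho^2\Pi\omega v=\sin\vartheta\,\Pi Af+cx\,\Pi Ae=\rho\,\Pi Ap,$$
$$\rho^2\Pi\omega e=-\frac{ax\sin\vartheta}{2+b}\,\Pi Af+\frac c2(2+a-ax^2)\,\Pi Ae .$$
Combining them gives
$$\rho^2\Pi\omega Rq=\mu r\,\Pi Aq. \tag{3.3}$$

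Since $\Pi v'=\sin\vartheta\,f'$, we obtain $\sin\varphi\,f'=\Pi Ap$. By (3.2), $\vartheta'=\rho^2\langle f,Ae\rangle/c$. Since $d\varphi/d\vartheta=c/\rho^2$, it follows that $\varphi'=\langle f,Ae\rangle=\langle q,Ap\rangle$. Hence
$$p'=\varphi'q+\sin\varphi\,f'=Ap.$$
Differentiating $Rp=v$ gives $\Gamma p=p'$, so $Fp=0$.

If $w(\tau)$ lies in the range of $\Pi$, then $Rw=w$ and $R'w=(\mathrm{Id}-R)w'$. Since $\Pi R^{\pm1}=\Pi$, we get $\Pi R^{-1}R'\Pi=0$. We also have
$$\Pi R^{-1}R'q=\Pi(Rq)'-\Pi q'=(\cos\vartheta-\cos\varphi)f'=\chi\,\Pi Ap .$$
Together with (3.2) and (3.3), this yields
$$F=(\mu r^2-1)\Pi A\Pi+\big((\mu r-1)\Pi Aq-\chi\,\Pi Ap\big)\wedge q.$$
This is (3.1), because $X=\Pi A\Pi+(\Pi Aq)\wedge q$ and $SXS=\Pi A\Pi-(\Pi Aq)\wedge q$. ∎

### 3.2 The reconstruction equation

Let $d=[n/2]$, and let $J_1,\dots,J_d$ generate the unit-speed rotations in $d$ orthogonal coordinate planes. After an orthogonal change of basis, $A=A_\nu:=\sum\nu_jJ_j$. Put $U(\theta)=\exp\sum\theta_jJ_j$.

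From now on $p$ denotes the *initial* value $p(0)$. By Proposition 3.1 and equivariance,
$$g=R\big(e,U(\nu\tau)p\big)\,U(\nu\tau)\,W(\tau)\,R(e,p)^{-1}, \tag{3.4}$$
where
$$W'=F_{\nu,e,p}(\nu\tau)W,\qquad W(0)=\mathrm{Id},\qquad F_{\nu,e,p}(\theta):=F\big(A_\nu,U(-\theta)e,p\big). \tag{3.5}$$

**Remark 3.2.** Quasi-periodicity of a solution depends only on the $\mathrm O(n)$-orbit of $(A,e,p)$. The group action defines maps to the space of these triples from $\mathrm O(n)\times P$ and from $\mathrm O(n)\times\{(\nu,e,p)\}$. The first is a surjective submersion. The second is a submersion onto an open set of full measure when the $|\nu_j|$ are distinct and non-zero. Invariant null sets therefore correspond to each other, and so do invariant sets of positive measure. We may thus prove our statements in the variables $(\nu,e,p)$.

**Proposition 3.3.** *Suppose that $W(\tau)$ is quasi-periodic. Suppose also that $\nu$ is Diophantine or that $U(-\nu\tau)e$ is periodic. Then $g$ is quasi-periodic in the physical time $t$. Its orbit closure is an embedded torus of dimension at most $n-1$, on which the flow is linear.*

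*Proof.* The function $\rho^2$ is a smooth positive function of $\langle U(-\nu\tau)e,p\rangle$. If $\nu$ is Diophantine, integrating its Fourier series gives $t=\lambda\tau+h(\nu\tau)$, with $\lambda>0$ and $h\in C^\infty(\mathbb T^d)$.

The map $\Theta(\theta)=\theta+h(\theta)\nu/\lambda$ is homotopic to the identity and has Jacobian $\rho^2/\lambda>0$. It is therefore a diffeomorphism. Since $\Theta(\nu\tau)=\nu t/\lambda$,
$$\lambda\tau=t-h\circ\Theta^{-1}(\nu t/\lambda).$$
Substituting in (3.4) shows that $g(t)=\mathcal G(t\varpi)$ with $\mathcal G$ smooth. In the periodic case the same argument applies with a circle in place of $\mathbb T^d$.

After restricting to a subtorus, we may assume that the line $t\varpi$ is dense. Then $\mathcal G$ intertwines a minimal linear flow with the flow of (2.3). It therefore has constant rank, and its fibres are the cosets of a closed subgroup. Its image is an embedded torus $\mathcal T$ with a minimal linear flow.

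By Proposition 3.1, the map $g\mapsto gE_n$ sends $\mathcal T$ onto a torus of dimension at most $d$, again with constant rank. One fibre is $H=\mathcal T\cap \mathrm{SO}(n-1)$. Right multiplication by an element of $H$ commutes with the flow, so it preserves $\mathcal T$ and acts on it as a translation. Thus $H$ is a closed abelian subgroup of $\mathrm{SO}(n-1)$, and
$$\dim\mathcal T\le[n/2]+[(n-1)/2]=n-1.\qquad∎$$

## 4 Reducibility for almost every frequency

The full measure reducibility theorems of [5, 12, 16] fix the frequency and require a non-degenerate dependence on another parameter. In (3.5) the frequency itself varies, and this allows us to do without non-degeneracy.

We use the submultiplicative norms
$$|G|_\ell=\sum_k(1+|k|)^\ell\|\hat G(k)\|,$$
and we fix $\ell_0=112d$. The symbol $\lesssim$ hides constants that depend only on $d$, $N$ and $\ell$.

The following step is a version of the resonance removal of Eliasson [5] and Krikorian [16]. As in [14], the non-resonant terms are removed first.

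Let $C\in\mathfrak u(N)$ have eigenvalues $i\lambda_1,\dots,i\lambda_N$. Call a triple $(\alpha,\beta,k)$ ***resonant at scale $K$*** if
$$|k|\le K,\qquad|\langle k,\nu\rangle-\lambda_\alpha+\lambda_\beta|<K^{-4d}.$$

**Lemma 4.1.** *Let $\nu\in \mathrm{DC}(\eta)$, let $K$ be large in terms of $d,N,\eta$, and let $G\in C^\infty(\mathbb T^d,\mathfrak u(N))$ satisfy $K^{4d}|G|_0\le1$. Then there are $k_1,\dots,k_N\in\mathbb Z^d$ and $Y\in C^\infty(\mathbb T^d,\mathfrak u(N))$ with the following properties.*

*(a) Every resonant triple satisfies $k=k_\alpha-k_\beta$. Each $|k_\alpha|$ is at most $N$ times the largest resonant $|k|$.*

*(b) In an orthonormal eigenbasis of $C$, put $Z=\mathrm{diag}(e^{-i\langle k_\alpha,\theta\rangle})$. Then $(Ze^Y)*(C+G)=C_++G_+$, where $C_+$ is constant and*
$$\big\|C_+-i\,\mathrm{diag}(\lambda_\alpha-\langle k_\alpha,\nu\rangle)\big\|\lesssim|G|_0,\qquad |Y|_\ell\lesssim K^{4d+\ell}|G|_0,$$
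$$|G_+|_0\lesssim K^{4d}|G|_0^2+K^{-\ell}|G|_\ell,\qquad |G_+|_\ell\lesssim|G|_\ell+K^\ell . \tag{4.1}$$

*Proof.* Regard the resonant triples as labelled edges of a graph on $\{1,\dots,N\}$, and choose a spanning forest. Set $k_\alpha=0$ at one vertex of each tree, and impose $k_\alpha-k_\beta=k$ along its edges.

Given any resonant triple, put $k'=k-k_\alpha+k_\beta$. Summing along the tree path from $\alpha$ to $\beta$ gives $|k'|\le NK$ and $|\langle k',\nu\rangle|<NK^{-4d}$. For large $K$, the Diophantine condition forces $k'=0$. This proves (a).

Split $G=G^{\rm res}+G^{\rm nr}+G^{>}$. The three terms contain the Fourier entries $\hat G_{\alpha\beta}(k)$ that are, respectively, resonant, non-resonant with $|k|\le K$, and of order $|k|>K$. Each term is $\mathfrak u(N)$-valued.

Solve $\partial_\nu Y+[Y,C]=-G^{\rm nr}$ entry by entry. The divisors have modulus at least $K^{-4d}$, so
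$$|Y|_\ell\lesssim K^{4d}\min(|G|_\ell,K^\ell|G|_0).$$
Expanding the exponential gives
$$e^Y*(C+G)=C+G^{\rm res}+\tilde G,\qquad \tilde G=G^>+\sum_{j\ge1}\mathrm{ad}_Y^j\Big(\frac{G}{j!}-\frac{G^{\rm nr}}{(j+1)!}\Big).$$
We estimate the series using
$$|H_1\cdots H_j|_\ell\le j^\ell\sum_h|H_h|_\ell\prod_{h'\ne h}|H_{h'}|_0.$$
This gives $|\tilde G|_0\lesssim K^{4d}|G|_0^2+K^{-\ell}|G|_\ell$ and $|\tilde G|_\ell\lesssim|G|_\ell$.

By (a), $C_+=Z*(C+G^{\rm res})$ is constant. Conjugation by $Z$ shifts Fourier modes by at most $2NK$, so $G_+=Z\tilde GZ^{-1}$ satisfies (4.1). ∎

**Theorem 4.2.** *There is $\varepsilon_*=\varepsilon_*(d,N,\eta)>0$ with the following property. Let $F_\nu\in C^\infty(\mathbb T^d,\mathfrak u(N))$ be Lipschitz in $\nu\in\mathbb R^d$ for the supremum norm. Then there is a null set $\mathcal N\subset\mathbb R^d$, depending only on this family, such that $F_\nu$ is reducible whenever $\nu\in \mathrm{DC}(\eta)\setminus\mathcal N$ and*
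$$|B_0*F_\nu-C_0|_{\ell_0}\le\varepsilon_*$$
*for some $B_0\in C^\infty(\mathbb T^d,\mathrm U(N))$ and some $C_0\in\mathfrak u(N)$.*

*Proof.* **The null set.** We use the variation of the eigenvalues of truncated operators, a device familiar from [4]. For $k\ne0$, let $H_k(\nu)$ be the compression of the self-adjoint operator $H=i(\partial_\nu-F_\nu)$ to the $\mathbb C^N$-valued trigonometric polynomials with modes $|l|\le|k|/4$. It has $O(|k|^d)$ eigenvalues. By Weyl's inequality, the ordered eigenvalues are Lipschitz in $\nu$ with constant $|k|/4+O(1)$. Define
$$\mathcal N_k=\{\nu:\ |\langle k,\nu\rangle-\lambda+\lambda'|<|k|^{-3d}\text{ for some }\lambda,\lambda'\in\mathrm{spec}\,H_k(\nu)\}. \tag{4.2}$$

For large $|k|$, each function $\langle k,\nu\rangle-\lambda+\lambda'$ increases at rate at least $|k|/4$ in the direction $k/|k|$. So $\mathcal N_k$ meets a fixed ball in measure $O(|k|^{-d-1})$, which is summable over $\mathbb Z^d$. Let $\mathcal N$ be the set of $\nu$ that lie in infinitely many $\mathcal N_k$. It is null by the Borel–Cantelli lemma.

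**The iteration.** Take $K_0$ large, and put $K_{j+1}=K_j^{3/2}$ and $\varepsilon_*=K_0^{-16d}$. Repeated use of Lemma 4.1 gives
$$B_j*F_\nu=C_j+G_j,\qquad B_{j+1}=Z_je^{Y_j}B_j .$$
Write $\varepsilon_j=|G_j|_0$. The bounds
$$\varepsilon_j\le K_j^{-16d},\qquad |G_j|_{\ell_0}\le K_j^{84d}$$
hold by induction, since (4.1) turns them into $\varepsilon_{j+1}\lesssim K_j^{-28d}$ and $|G_{j+1}|_{\ell_0}\lesssim K_j^{112d}$.

For every $\ell\ge1$, the second inequality in (4.1) gives $|G_j|_\ell=O(K_j^{3\ell/4})$, because $K_{j-1}=K_j^{2/3}$ grows doubly exponentially. Hence
$$\varepsilon_{j+1}=O\big(K_j^{4d}\varepsilon_j^2+K_j^{-\ell/4}\big)\quad\text{for every }\ell.$$
A bound $\varepsilon_j=O(K_j^{-s})$ with $s\ge16d$ therefore improves to $\varepsilon_j=O(K_j^{-7s/6})$. So $\varepsilon_j$ decays faster than any power of $K_j$, and
$$\sum_j|Y_j|_\ell<\infty\quad\text{for every }\ell. \tag{4.3}$$

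It suffices to prove that $Z_j=\mathrm{Id}$ for large $j$. Then $B_j$ converges in $C^\infty$ to some $B$, and $B*F_\nu=\lim C_j$ is constant. In the rest of the proof, constants may depend on $\nu$, $F_\nu$ and $B_0$, but not on $j$ or $k$.

**Localisation of $B_j$.** Let $\Lambda_j$ be the sum of the numbers $\max_\alpha|k_\alpha|$ over the steps $0,\dots,j-1$. Consider the weighted Hilbert–Schmidt norm
$$\|B\|_\Lambda^2=\sum_l\big(1+\max(|l|-\Lambda,0)\big)^{8d}\,\|\hat B(l)\|_{\rm HS}^2.$$
Young's inequality gives $\|e^YB\|_\Lambda\le e^{|Y|_{4d}}\|B\|_\Lambda$. In the eigenbasis of $C_j$, multiplication by $Z_j$ only shifts the modes of each row, so $\|Z_jB\|_{\Lambda_{j+1}}\le\|B\|_{\Lambda_j}$.

By (4.3), the sequence $\|B_j\|_{\Lambda_j}$ is bounded. Consequently, for $L\ge2\Lambda_j$, the part of $B_j^{-1}=B_j^*$ with modes $|l|>L$ has $L^2$ norm $O(L^{-4d})$.

**Resonances have low order.** Suppose that $(\alpha,\beta,k)$ is resonant at step $j$, with $|k|\ge8\Lambda_j$ and $|k|$ large. Let $w$ be a unit eigenvector of $C_j$ for $i\lambda_\alpha$, and put $\psi=B_j^{-1}w$. For the normalised measure, $\|\psi\|_{L^2}=1$, and
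$$(H-\lambda_\alpha)\psi=-iB_j^{-1}G_jw.$$

Truncate $\psi$ to the modes $|l|\le|k|/4$. Truncation commutes with $\partial_\nu$, and $F_\nu$ is bounded. Since $|k|\le K_j$, we obtain
$$\mathrm{dist}\big(\lambda_\alpha,\mathrm{spec}\,H_k(\nu)\big)=O(\varepsilon_j+|k|^{-4d})=O(|k|^{-4d}).$$
The same holds for $\lambda_\beta$, so $\nu\in\mathcal N_k$. As $\nu\notin\mathcal N$, this bounds $|k|$.

Thus every resonance at step $j$ has $|k|\le8\Lambda_j+O(1)$. By Lemma 4.1(a), $\Lambda_{j+1}\le(8N+1)\Lambda_j+O(1)$. Hence $\Lambda_j$ and the orders of the resonances grow at most exponentially in $j$.

**Resonances stop.** Let $j$ be large, and let $\lambda_\alpha,k_\alpha$ be the data of step $j$. The eigenvalues of $-iC_{j+1}$ can be labelled as $\lambda_\alpha-\langle k_\alpha,\nu\rangle+O(\varepsilon_j)$.

Suppose that $(\alpha,\beta,k)$ is resonant at step $j+1$, and put $k'=k+k_\alpha-k_\beta$. The exponential bound gives $|k'|\le K_j$. Moreover,
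$$|\langle k',\nu\rangle-\lambda_\alpha+\lambda_\beta|\le K_{j+1}^{-4d}+O(\varepsilon_j)<K_j^{-4d}.$$
So $(\alpha,\beta,k')$ was resonant at step $j$. Lemma 4.1(a) gives $k'=k_\alpha-k_\beta$, that is, $k=0$. Therefore $Z_{j+1}=\mathrm{Id}$. ∎

If the family depends continuously on further parameters, then (4.2) defines open sets in the joint variables. The exceptional set is thus a Borel set, and Fubini's theorem applies to it.

## 5 Near vertical and horizontal momentum

Define
$$\mathcal W=\{(M,\gamma)\in P:\ M^2\gamma\in\mathbb R\gamma\}.$$
This set contains the vertical space $\mathcal V=\{M\gamma=0\}$ and the horizontal space $\mathcal H=\{M=(M\gamma)\wedge\gamma\}$ of [11].

**Theorem 5.1.** *Let $n\ge4$.*

1. *Every solution starting in $\mathcal W$ is quasi-periodic.*
2. *Every neighbourhood in $P$ of every point of $\mathcal W$ contains a set of positive measure of initial conditions of quasi-periodic solutions.*
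3. *In any bounded subset of $P$, the outer measure of the initial conditions whose solutions are not quasi-periodic tends to $0$ as $ab\to0$ with $b$ bounded.*

*In each case the quasi-periodic solutions obtained have at most $n-1$ frequencies.*

*Proof.* The conditions $m^2e\in\mathbb Re$ and $A^2e\in\mathbb Re$ are equivalent, since both say that $m-(me)\wedge e$ annihilates $me$. They imply that either $e$ lies in an $A$-invariant plane, or $n$ is odd and $Ae=0$. In both cases the basis can be chosen so that $U(-\theta)e$, and hence $F_{\nu,e,p}$, depends only on $\theta_1$. Floquet's theorem and Proposition 3.3 prove the first claim.

The dependence on $\theta_1$ alone persists when $\nu$ is changed. After an arbitrarily small change, $\nu$ is a Lebesgue density point of some $\mathrm{DC}(\eta)$. Floquet's theorem in $\mathrm U(n)$ gives $B_0$ such that $B_0*F_{\nu,e,p}$ is constant. By continuity, the same $B_0$ satisfies the smallness hypothesis of Theorem 4.2 for all nearby triples.

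The family (3.5) is linear in $\nu$, so Theorem 4.2 applies to it. Almost every nearby triple with frequency in $\mathrm{DC}(\eta)$ thus gives a reducible system. Proposition 3.3 and Remark 3.2 prove the second claim.

When $\kappa=0$, formula (3.1) gives $F_{\nu,e,p}=(\mu-1)X$, which does not depend on $\theta$. Fix $\eta$ and a bound on $|\nu|$. By compactness, the smallness hypothesis holds with $B_0=\mathrm{Id}$ for all $(e,p)$ once $|ab|$ is small. Up to a null set, the remaining initial conditions then have $\nu\notin \mathrm{DC}(\eta)$.

For fixed $e$, the linear map $m\mapsto A$ and its inverse are uniformly bounded while $b$ is bounded. The measure of these initial conditions therefore tends to $0$ with $\eta$, uniformly in $a$ and $b$. ∎

## 6 The 4- and 5-dimensional Chaplygin sphere

Now $d=2$, and we may assume that $\nu_1,\nu_2>0$. Fix $p$ and identify $p^\perp$ isometrically with a subspace of the quaternions $\mathbb H$. For $n=4$, extend $X$ and $F$ by zero on the orthogonal line.

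Every $X\in\mathfrak{so}(4)$ can be written uniquely as
$$\zeta\mapsto X_+\zeta-\zeta X_-,\qquad X_\pm\in\mathrm{Im}\,\mathbb H=\mathfrak{su}(2).$$
The quaternion norm is the operator norm on $\mathbb C^2$. The solution of (3.5) fixes $p$ and acts on $p^\perp$ by $\zeta\mapsto W_+\zeta W_-^{-1}$, where $W_\pm'=F_\pm(\nu\tau)W_\pm$. So it suffices to reduce $F_+$ and $F_-$.

Since $S\zeta=-q\bar\zeta q$, formula (3.1) gives
$$F_+=(\sigma-1)X_++\delta\,qX_-\bar q-\big((Ap)\wedge\chi q\big)_+. \tag{6.1}$$
The formula for $F_-$ is analogous, with $\bar qX_+q$ in the middle term. All the arguments below apply to it unchanged. We also have
$$|(u\wedge w)_\pm|\le\tfrac12|u||w|,\qquad 2|X_+|^2+2|X_-|^2+|Ap|^2=-\tfrac12\mathrm{tr}A^2=|\nu|^2. \tag{6.2}$$

### 6.1 A length estimate

Put $\xi=(-1,1)$.

**Proposition 6.1.** *For all $a\in[-1,1]$, $b>0$, $e$, $p$ and $\theta$,*
$$\int_0^{2\pi}\Big|\frac{d}{ds}F_\pm(\theta+s\xi)\Big|\,ds\le\frac{\sqrt{15}}2\,|\nu| .$$

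*Proof.* In this proof a dot denotes $d/ds$. The quantities $X_\pm$ and $Ap$ are constant, while
$$U(-\theta-s\xi)e=\cos\varphi\;p-\sin\varphi\;q$$
describes a circle with speed at most $1$. We may assume that this circle is not a point. Outside the finitely many $s$ where $\sin\varphi=0$, we have
$$\dot\varphi^2+\sin^2\varphi\,|\dot q|^2\le1. \tag{6.3}$$
Since $|q|$ and $|qX_-\bar q|$ are constant, (6.1) and (6.2) give
$$|\dot F_+|\le|\dot\sigma||X_+|+D|X_-|+\tfrac12E|Ap|, \tag{6.4}$$
where $D^2=\dot\delta^2+4\delta^2|\dot q|^2$ and $E^2=\dot\chi^2+\chi^2|\dot q|^2$.

**The variation of $\sigma$.** The function $\cos\varphi$ is a trigonometric polynomial of degree at most one in $s$. Hence $z=\cos^2\varphi$ has at most four arcs of monotonicity. The function $\sigma$ is monotone in $z$ and lies between $\mu$ and $\mu(1+c)/(2c^2)$. By (2.2),
$$\int_0^{2\pi}|\dot\sigma|\,ds\le4\,\frac{\mu|\kappa|}{c^2}\,\frac{1+2c}{2(1+c)}\le\frac{1+2c}{1+c}\le\frac85. \tag{6.5}$$

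**The other two terms.** We claim that $2D^2+E^2\le\frac14$. By (6.3), it suffices to bound
$$T_1=2\Big(\frac{d\delta}{d\varphi}\Big)^2+\Big(\frac{d\chi}{d\varphi}\Big)^2\quad\text{and}\quad T_2=\frac{8\delta^2+\chi^2}{\sin^2\varphi}$$
by $\frac14$. From $dr/d\varphi=\kappa r^3\sin\varphi\cos\varphi$ and $r-1=\kappa r^2\sin^2\varphi/(1+r)$ we get
$$T_1=\kappa^2r^4\Big[\Big(rz-\frac1{1+r}\Big)^2+\frac{\mu^2r^2(2r-1)^2}{2}\,z(1-z)\Big],$$
$$T_2=\frac{\kappa^2r^4}{(1+r)^2}\big[2\mu^2r^2(1-z)+z\big].$$

Suppose first that $\kappa\le0$. Then $\mu\le1$ and $0<r\le1$. For fixed $r$, the bracket in $T_1$ is convex in $z$ and is at most $(1+r)^{-2}$ at $z=0$ and $z=1$. Hence $T_1\le\kappa^2r^4/(1+r)^2\le\frac14$. Also,
$$T_2\le\frac{\kappa^2r^2(2-z)}4=\frac{\kappa^2(2-z)}{4\big(1+|\kappa|(1-z)\big)}\le\frac14 .$$

Suppose next that $\kappa>0$. Then $1\le r<\sqrt{3/2}<1.225$, and (2.2) gives $\kappa r^2\le\mu\kappa r^2<\frac12$. In this range $|rz-1/(1+r)|<0.776$ and $r(2r-1)<1.777$. Therefore
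$$T_1\le\frac14\Big(0.776^2+\frac{1.777^2}8\Big)<\frac14,\qquad T_2\le\frac14\cdot\frac{2r^2}{(1+r)^2}<\frac14 .$$
This proves the claim.

The claim implies $2(\int D)^2+(\int E)^2\le\pi^2$. Integrate (6.4) and apply the Cauchy–Schwarz inequality, using (6.2) and (6.5):
$$\int_0^{2\pi}|\dot F_+|\,ds\le\frac{|\nu|}2\Big(2\cdot\frac{64}{25}+\pi^2\Big)^{1/2}\le\frac{\sqrt{15}}2|\nu|.\qquad∎$$

### 6.2 Vanishing of the acceleration

Let $\Phi_\tau(\theta)$ solve $\Phi'=F_+(\theta+\tau\nu)\Phi$ with $\Phi_0=\mathrm{Id}$. Put
$$T=\frac{2\pi}{\nu_1+\nu_2},\qquad\alpha=\frac{\nu_2}{\nu_1+\nu_2},\qquad \mathcal C_k(s)=\Phi_{kT}(s\xi).$$
Since $T\nu=2\pi\big((1,0)+\alpha\xi\big)$, the maps $\mathcal C_k$ are the iterates of an analytic $\mathrm{SU}(2)$ cocycle over the rotation $s\mapsto s+2\pi\alpha$.

Assume that $\alpha$ is irrational. The cocycle extends holomorphically to a strip $|\mathrm{Im}\,s|<y_0$ that does not depend on $e$. Its Lyapunov exponent is
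$$L_e(y)=\inf_{k\ge1}\frac1{2\pi k}\int_0^{2\pi}\log\|\mathcal C_k(s+iy)\|\,ds .$$
This function is upper semicontinuous in $e$. In $y$ it is convex, even and non-negative, and $L_e(0)=0$. Its right derivative at $y=0$ is the ***acceleration***.

We use the following results of Avila [1] on analytic $\mathrm{SL}(2,\mathbb C)$ cocycles over irrational rotations, stated for period $2\pi$.

* **(A1)** The function $y\mapsto L(y)$ is piecewise affine with integer slopes.
* **(A2)** If $L$ is positive and affine near $y_1$, then the cocycle on $\mathrm{Im}\,s=y_1$ is uniformly hyperbolic. Uniform hyperbolicity is an open condition. Where it holds, $L$ is pluriharmonic in the cocycle, and hence real-analytic along analytic families.

**Proposition 6.2.** *Fix $p$ and $\nu$, with $\alpha$ irrational. Then the acceleration vanishes for almost every $e\in \mathrm S^{n-1}$.*

*Proof.* Variation of constants and unitarity give
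$$\|\partial_s\mathcal C_1(s)\|\le\int_0^T|\partial_\xi F_+(s\xi+\tau\nu)|\,d\tau.$$
By Proposition 6.1, the loop $\mathcal C_1$ has length at most $\frac{\sqrt{15}}2|\nu|T\le\sqrt{15}\,\pi$. Since
$$\log\|\mathcal C_1(s+iy)\|\le|y|\,\|\partial_s\mathcal C_1(s)\|+O(y^2),$$
the acceleration is at most $\sqrt{15}/2<2$. By (A1), it equals $0$ or $1$.

Let $\mathcal Z$ be the set of $e$ for which it equals $1$. By convexity,
$$\mathcal Z=\{e:\ L_e(y)\ge y\text{ for }0<y<y_0\},$$
so $\mathcal Z$ is closed. We show that it is an analytic subset, following the stratification argument of [1].

Let $e_*\in\mathcal Z$, and choose $y_1>0$ such that $L_{e_*}(y)=y$ on $[0,2y_1]$. By (A2), $L_e(y)$ is analytic near $(e_*,y_1)$. Its $y$-derivative there is an integer, so it equals $1$. By convexity, a point $e$ near $e_*$ lies in $\mathcal Z$ exactly when the slope is $1$ throughout $(0,y_1)$. This is equivalent to the analytic equation $L_e(y_1)=y_1$.

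The sphere is connected, so $\mathcal Z$ is either null or the whole sphere. Take $e$ in the plane rotated by $J_1$. Then $F_+$ depends only on $\theta_1$, and
$$\mathcal C_k(s)=V(kT-s/\nu_1)\,V(-s/\nu_1)^{-1},\qquad V(\tau)=\Phi_\tau(0).$$
The matrix $V$ is unitary for real $\tau$ and solves a periodic analytic equation. Thus $V$ and $V^{-1}$ are bounded on a horizontal strip. It follows that $L_e(y)=0$ for small $y$, so $e\notin\mathcal Z$. ∎

### 6.3 Renormalisation

The next proposition is a continuous-time form of the renormalisation of Krikorian [17], Frączek [9] and Avila–Krikorian [2]. For compact groups, its link with the acceleration is due to Hou, Pan and Zhou [13]. We include a proof because we need smallness in a fixed norm together with a fixed Diophantine constant.

For $Q\in \mathrm{GL}(2,\mathbb Z)$ and a rational $\lambda>0$, the corresponding ***rescaling*** of $(\nu,F_+)$ is
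$$\hat\nu=\lambda Q^{-1}\nu,\qquad \hat F(\theta)=\lambda F_+(Q\theta).$$
Rescaling does not affect reducibility.

Fix $\eta_0$ such that the set of $\alpha'\in(0,1)$ with $(\alpha',1)\in \mathrm{DC}(\eta_0)$ has positive measure. Call an irrational $\alpha$ ***recurrent*** if infinitely many of its iterates $\alpha_j$ under the Gauss map belong to this set. The Gauss map is ergodic, so almost every $\alpha$ is recurrent.

**Proposition 6.3.** *Suppose that $\alpha$ is recurrent and that the acceleration vanishes. For every $\varepsilon>0$ there are a rescaling with $\hat\nu\in \mathrm{DC}(\eta_0)$, a map $B\in C^\infty(\mathbb T^2,\mathrm U(2))$ and a constant $C\in\mathfrak u(2)$ such that, with respect to the frequency $\hat\nu$,*
$$|B*\hat F-C|_{\ell_0}<\varepsilon.$$

*Proof.* By (A1), $L_e(\pm h)=0$ for some $h>0$. The subadditive ergodic theorem for uniquely ergodic maps gives a uniform upper bound [10], so
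$$\sup_s\log\|\mathcal C_k(s\pm ih)\|=o(k).$$
The function $\log\|\mathcal C_k\|$ is subharmonic and vanishes on the real line. By the maximum principle,
$$\log\|\mathcal C_k(s+iy)\|\le o(k)\,|y|\qquad(|y|\le h). \tag{6.6}$$

Let $p_j/q_j$ be the convergents of $\alpha$. Put $\beta_j=|q_j\alpha-p_j|$ and $w_j=q_j(1,0)+p_j\xi$. Then $w_{j-1},w_j$ form a basis of $\mathbb Z^2$, and
$$\frac{T\nu}{2\pi}=\beta_jw_{j-1}+\beta_{j-1}w_j,\qquad \frac{\beta_j}{\beta_{j-1}}=\alpha_j,\qquad\beta_j<\beta_{j-1}<\frac1{q_j}.$$
Let $Q$ have columns $w_{j-1},w_j$. Choose $\lambda$ so that $\hat\nu$ is $(\alpha_j,1)$ multiplied by a number in $[1,2]$. We let $j\to\infty$ along indices for which $(\alpha_j,1)$, and hence $\hat\nu$, lies in $\mathrm{DC}(\eta_0)$.

Define $\Psi:\mathbb R^2\to \mathrm{SU}(2)$ by
$$\Psi(\theta)=\Phi_\tau(s\xi),\qquad\text{where } Q\theta=\tau\nu+s\xi.$$
Then $\partial_{\hat\nu}\Psi=\hat F\Psi$ and $s=\pm(\beta_{j-1}\theta_1-\beta_j\theta_2)$. For $l\in\mathbb Z^2$, put $\mathcal D_l(\theta)=\Psi(\theta)^{-1}\Psi(\theta+2\pi l)$. These maps satisfy
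$$\mathcal D_{l+l'}(\theta)=\mathcal D_l(\theta)\,\mathcal D_{l'}(\theta+2\pi l). \tag{6.7}$$

Up to translations of $s$, the maps $\mathcal D_{(1,0)}$ and $\mathcal D_{(0,1)}$ are $\mathcal C_{q_{j-1}}(s)$ and $\mathcal C_{q_j}(s)$. Apply Cauchy's estimates, using (6.6), on discs whose radius is an arbitrarily large multiple of $1/q_j$. They show that all $\theta$-derivatives of positive order of these two maps tend uniformly to $0$.

Along a subsequence, the two maps therefore converge in $C^\infty_{\rm loc}$ to constants, which commute by (6.7). Write the constants as $e^{2\pi C_1}$ and $e^{2\pi C_2}$, with commuting $C_1,C_2\in\mathfrak u(2)$. Put $\mathcal E(\theta)=e^{\theta_1C_1+\theta_2C_2}$. Then $\mathcal D_l\to\mathcal E(2\pi l)$ for every $l$.

Choose $\psi\in C_c^\infty(\mathbb R^2)$ with $\sum_l\psi(\theta+2\pi l)=1$, and set
$$\Xi(\theta)=\sum_l\psi(\theta+2\pi l)\,\mathcal D_l(\theta)\,\mathcal E(2\pi l)^{-1}.$$
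Then $\Xi\to\mathrm{Id}$ in $C^\infty_{\rm loc}$, and (6.7) gives
$$\Xi(\theta)=\mathcal D_l(\theta)\,\Xi(\theta+2\pi l)\,\mathcal E(2\pi l)^{-1}.$$
For large $j$, the matrix $\Xi$ is thus invertible everywhere. Replace it by its unitary polar factor, which retains both properties.

The last identity says that $B=\mathcal E\,\Xi^{-1}\Psi^{-1}$ is periodic. Since $\Psi^{-1}*\hat F=0$,
$$B*\hat F=\hat\nu_1C_1+\hat\nu_2C_2-\mathcal E\,\Xi^{-1}(\partial_{\hat\nu}\Xi)\,\mathcal E^{-1}.$$
The frequencies $\hat\nu$ are bounded, so the last term tends to $0$ in $C^\infty(\mathbb T^2)$. ∎

### 6.4 The dynamics for almost every initial condition

**Theorem 6.4.** *Let $n=4$ or $n=5$, $a\in[-1,1]$ and $b>0$. For Lebesgue almost every initial condition in $P$, the solution $(M(t),\gamma(t))$ of (2.1), the angular velocity $\Omega(t)$ and the attitude $g(t)$ are quasi-periodic in $t$, with at most $n-1$ frequencies.*

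*Proof.* Fix $(e,p)$. For each sign and each of the countably many pairs $(Q,\lambda)$, the rescaling of $F_\pm$ is a family that is linear in $\hat\nu$. Theorem 4.2 assigns a null set of frequencies to each of these families.

By Fubini's theorem and Proposition 6.2, almost every $(\nu,e,p)$ satisfies the following Borel conditions:

* $\nu$ is Diophantine and $\alpha$ is recurrent;
* the accelerations of $F_+$ and $F_-$ vanish;
* no rescaling of $\nu$ lies in the corresponding null set.

For such a triple, apply Proposition 6.3 with $\varepsilon=\varepsilon_*(2,2,\eta_0)$. Theorem 4.2 shows that a rescaling of $F_+$ is reducible, and hence so is $F_+$. The same holds for $F_-$. Therefore $W(\tau)$ is quasi-periodic. Proposition 3.3 and Remark 3.2 complete the proof. ∎

## Conclusions and future work

In dimensions 4 and 5, the quasi-periodicity found in [11] for vertical momentum holds for almost all initial conditions. The proof needs neither a Hamiltonian structure nor additional first integrals. The following questions are not settled here.

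* Does Theorem 6.4 hold for $n\ge6$? In those dimensions we prove only Theorem 5.1. System (3.5) then has three or more frequencies, and the arguments of Sections 6.2 and 6.3 do not apply.
* Which motions occur in the exceptional null set? In particular, for $n=4$, does it contain ergodic components $\mathbb T^2\times \mathrm{SO}(3)$ of the kind constructed in [6]?
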